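\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title[Ground states of bi-harmonic equations: a short proof]{A short proof of the existence of ground states for bi-harmonic equations with critical exponential growth and trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Zhu proved that the equation
\[
(-\Delta)^2u+V(x)u=\lambda u\exp(2u^2)\quad\text{in }\R^4
\]
has a ground state when $V$ is a constant or a trapping potential of Rabinowitz type and $0<\lambda<\inf V$. We give a short, self-contained proof that treats both cases at once. Convexity in $u^2$ and the Cauchy--Schwarz inequality show that every minimizing sequence on the Nehari manifold solves the equation asymptotically. One splitting into low and high frequencies then replaces both the Adams inequality and the vanishing lemma. No dichotomy analysis, rearrangement, Pohozaev identity or critical point theory is needed. The argument also applies to the second order equation in $\R^2$.
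\end{abstract}

\maketitle

{\small {\bf Keywords:} Bi-harmonic equations; Ground states; Trapping potential; Nehari manifold; Critical exponential growth.

{\bf 2020 MSC.} 35J91, 35J35, 46E35.}

\section{Introduction}

Consider the semilinear equation
\begin{equation}\label{general}
(-\Delta)^{n/2}u+V(x)u=f(u)\quad\text{in }\R^n,\qquad n=2\text{ or }4.
\end{equation}
The energy space $H^{n/2}(\R^n)$ just fails to embed in $L^\infty$, and the critical growth of $f$ is of the type $\exp(\alpha u^2)$. On bounded domains this is expressed by the inequalities of Trudinger \cite{T}, Moser \cite{Mo} and Adams \cite{A}. On the whole of $\R^4$, following work of Ruf and Sani \cite{RS}, Lam and Lu \cite{LL} proved that
\begin{equation}\label{adams}
\sup_{\|\Delta u\|_2^2+\|u\|_2^2\le1}\int_{\R^4}\big(e^{\alpha u^2}-1\big)\,dx<\infty
\quad\text{if and only if}\quad\alpha\le32\pi^2 .
\end{equation}
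Refinements with the exact growth condition are due to Ibrahim, Masmoudi and Nakanishi \cite{IMN} for $n=2$ and to Masmoudi and Sani \cite{MS} for $n=4$.

A minimizing sequence for \eqref{general} may concentrate, and it may also spread out or escape to infinity. When $V$ is coercive, a compact embedding excludes the last two possibilities; see \cite{Y}. When $V$ is constant or radial, one can work with radial functions, as in \cite{Sani,CLLZ}. For $n=4$ this does not by itself give a solution of least energy, because the P\'olya--Szeg\"o inequality fails for $\|\Delta u\|_2$. Neither device applies to the trapping potentials of Rabinowitz \cite{R}, which are bounded and need not be symmetric.

Chen, Lu and Zhu \cite{CLZ1} obtained ground states for such potentials with $f(u)=\lambda u\exp(2u^2)$. They first solve the problem with constant potential, using the exact growth inequality, the Pohozaev manifold and the Fourier rearrangement of Lenzmann and Sok \cite{LS}. They then compare the two Nehari levels. Finally they rule out the splitting of a minimizing sequence by cut-off estimates and a concentration-compactness principle for \eqref{adams}. In \cite{CLZ2} the same authors dispense with the rearrangement, and treat general nonlinearities and degenerate potentials. That argument still relies on the sharp inequalities above, the Pohozaev manifold, Lions' vanishing lemma, a splitting analysis and the solution of the limiting problem.

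Our purpose is to prove the ground state theorem of \cite{CLZ1} with none of these tools. The existence proof uses only Plancherel's theorem, Rellich's theorem and the convergence theorems of integration theory.

\section{The main results}

We study the equation
\begin{equation}\label{eq}
(-\Delta)^2u+V(x)u=\lambda u\exp(2u^2)\quad\text{in }\R^4,
\end{equation}
where $V$ is continuous and
\begin{equation}\label{V}
0<\lambda<\inf V\le\sup V=\lim_{|x|\to\infty}V(x)=\gamma<\infty .
\end{equation}
This includes both constant and trapping potentials. The energy and the Nehari manifold are
\begin{gather*}
I(u)=\frac12\int\big(|\Delta u|^2+Vu^2\big)-\frac\lambda4\int\big(e^{2u^2}-1\big),\\
\N=\Big\{u\in H^2(\R^4)\setminus\{0\}:\ \int\big(|\Delta u|^2+Vu^2\big)=\lambda\int u^2e^{2u^2}\Big\},
\end{gather*}
and we put $m=\inf_{\N}I$. A \emph{ground state} is a nontrivial weak solution in $H^2(\R^4)$ whose energy is least among all such solutions. Every nontrivial weak solution lies in $\N$, so a solution $u\in\N$ with $I(u)=m$ is a ground state.

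\begin{theorem}\label{main}
Let $V$ be continuous and satisfy \eqref{V}. Then $0<m<8\pi^2$, the infimum $m$ is attained, and every minimizer is a ground state of \eqref{eq}.
\end{theorem}

\begin{remark}\label{version}\rm
For nonconstant $V$ this is the main theorem of \cite{CLZ1}, under the hypothesis with which its authors restate it in \cite[Theorem D]{CLZ2}. In the arXiv version of \cite{CLZ1}, whose numbering we follow, it is Theorem 2.7. There the condition $V\le\gamma$ is left out of the statement, but it is used in the proof, starting with Lemma 6.2. Proposition \ref{counter} shows that $m$ need not be attained without it. The word ``non-radial'' in that statement becomes ``not necessarily radial'' in \cite{CLZ2}; see also Theorem \ref{sym}(ii).
\end{remark}

The next two theorems recover the companion results \cite[Theorems 2.8 and 2.6]{CLZ1}. The results of that paper on general nonlinearities are neither used nor reproved here.

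\begin{theorem}\label{plane}
If $V$ is continuous on $\R^2$ and satisfies \eqref{V}, then the equation $-\Delta u+V(x)u=\lambda u\exp(u^2)$ has a ground state in $H^1(\R^2)$.
\end{theorem}

\begin{theorem}\label{sym}
Let $V$ be as in Theorem \ref{main}.

{\rm(i)} If $V$ is constant, then \eqref{eq} has a radial ground state.

{\rm(ii)} If $V$ is not radial, then every ground state is non-radial.
\end{theorem}

\begin{proposition}\label{counter}
There are $\lambda>0$ and a continuous $V$ on $\R^4$ with $\lambda<\inf V<\lim_{|x|\to\infty}V(x)<\infty$ for which $m$ is not attained.
\end{proposition}

The central step is Lemma \ref{key}. It says that for every $u\in\N$ the linear operator
\[
\Delta^2+V-\lambda-\frac{m}{I(u)}\,\lambda\big(e^{2u^2}-1\big)
\]
is nonnegative. If $I(u)$ is close to $m$, its quadratic form nearly vanishes at $u$, so $u$ nearly lies in its kernel. Thus weak limits of minimizing sequences are solutions, and there is no dichotomy to exclude. We never differentiate $I$, so Ekeland's principle, the mountain pass theorem and Lagrange multipliers do not enter. Nor do we have to solve the limiting problem first: if the sequence escapes to infinity, the limit of its translates is a minimizer for $V$ itself.

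Several ideas are borrowed. Convexity in $u^2$ and comparison with a linear problem go back to Nehari \cite{N}, and the same duality underlies Keller's eigenvalue problem \cite{K}. Frequency splitting is a known route to Sobolev and Moser--Trudinger inequalities; see \cite[Chapter 1]{BCD} and \cite{CH}. Lemma \ref{vanish}(b) is a form of the vanishing lemmas of Lieb \cite{Lieb} and Lions \cite{Lions}, and our test function is a Fourier version of Moser's \cite{Mo}. The scheme of translating, passing to a weak limit and applying Fatou's lemma is classical. Within it, we use the rescaling along rays found in \cite{SW} and the uniform integrability argument of \cite[Lemma 2.1]{FMR}. Our contribution is the use of Lemma \ref{key} and the reduction of the whole proof to these elementary steps.

Section 3 contains the level set estimates and Section 4 the estimates on $\N$. Theorems \ref{main} and \ref{plane} are proved in Section 5. Section 6, which the existence proof does not need, deals with Theorem \ref{sym} and Proposition \ref{counter}. Integrals without a domain are over $\R^4$, and the constant $C$ may change at each occurrence.

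\section{Level set estimates and the vanishing phenomenon}

This section provides the only exponential estimates that we need. Put $W=V-\lambda$. Here and in Section 4 we assume only that $0<a\le W\le b$ for some constants $a,b$. We give $H^2=H^2(\R^4)$ the equivalent norm $\|\cdot\|$ defined by
\[
\langle u,v\rangle=\int(\Delta u\,\Delta v+Wuv),
\]
and we set
\[
\rho(s)=\lambda\big(e^{2s^2}-1\big),\qquad F(s)=\frac\lambda4\big(e^{2s^2}-1-2s^2\big).
\]
Then $F'(s)=\rho(s)s$ and $I(u)=\frac12\|u\|^2-\int F(u)$, and \eqref{eq} reads $\Delta^2u+Wu=\rho(u)u$.

Let $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $d\mu=(2\pi)^{-4}d\xi$ and $\beta=32\pi^2$. In polar coordinates,
\begin{equation}\label{log}
\int_{|\xi|\le R}\frac{d\mu}{|\xi|^4+\tau}=\frac1\beta\log\Big(1+\frac{R^4}{\tau}\Big),\qquad R,\tau>0 .
\end{equation}
Let $P_Ru$ be the function with Fourier transform $\mathbf 1_{\{|\xi|\le R\}}\hat u$. Since $\|u\|^2\ge\int(|\xi|^4+a)|\hat u|^2d\mu$, the Cauchy--Schwarz inequality and Plancherel's theorem give
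\begin{equation}\label{split}
\|P_Ru\|_\infty^2\le\frac{\|u\|^2}{\beta}\log\Big(1+\frac{R^4}{a}\Big),\qquad
\|u-P_Ru\|_2^2\le\frac{\|u\|^2}{R^4+a}.
\end{equation}

\begin{lemma}\label{level}
If $q,s>0$ and $\|u\|^2\le q$, then
\begin{equation}\label{tails}
|\{|u|>s\}|\le\frac{q}{as^2},\qquad |\{|u|>s+1\}|\le\frac qa\,e^{-\beta s^2/q}.
\end{equation}
Moreover, $e^{\alpha u^2}-1\in L^1$ for all $u\in H^2$ and all $\alpha>0$.
\end{lemma}

\begin{proof}
The first bound is Chebyshev's inequality. For the second, choose $R$ with $R^4+a=ae^{\beta s^2/q}$. Then $|P_Ru|\le s$ by \eqref{split}, so $|u-P_Ru|>1$ wherever $|u|>s+1$. The measure of this set is therefore at most $\|u-P_Ru\|_2^2\le q/(R^4+a)$.

For the last claim, write $u=u_1+u_2$ with $u_1\in C_c^\infty$ and $\|u_2\|^2\le\beta/(2\alpha)$. By \eqref{tails} for $u_2$, we have $|\{|u|>s+1+\|u_1\|_\infty\}|\le Ce^{-2\alpha s^2}$. Hence $e^{\alpha u^2}$ is integrable over $\{|u|>1\}$. On the complement, $e^{\alpha u^2}-1\le e^\alpha u^2$.
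\end{proof}

In particular, $F(u)$ and $\rho(u)u^2$ belong to $L^1$, and $\rho(u)u\in L^2$, for every $u\in H^2$.

\begin{lemma}\label{vanish}
Let $0<q<\beta/2$.

{\rm(a)} $\int F(v)$ is bounded on the set $\{\|v\|^2\le q\}$.

{\rm(b)} If $\|v_k\|^2\le q$, and $v_k(\cdot+y_k)\rightharpoonup0$ in $H^2$ for every sequence $(y_k)\subset\R^4$, then $\int F(v_k)\to0$.
\end{lemma}

\begin{proof}
We have
\[
\int F(v)=\int_0^\infty\rho(s)s\,|\{|v|>s\}|\,ds .
\]
By \eqref{tails}, the integrand is at most $Cs$ for $s\le1$ and at most $Cs\exp\big(2s^2-\beta(s-1)^2/q\big)$ for $s>1$. This majorant does not depend on $v$, and it is integrable because $\beta/q>2$. This proves (a).

For (b), fix $R$. Then $P_Rv_k(y)=\int v_k(x+y)K_R(x)\,dx$, where $K_R\in L^2$ is the inverse Fourier transform of $\mathbf 1_{\{|\xi|\le R\}}$. Choosing $y_k$ with $|P_Rv_k(y_k)|\ge\frac12\|P_Rv_k\|_\infty$, we see that $\|P_Rv_k\|_\infty\to0$. By \eqref{split}, for each $s>0$,
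\[
\limsup_k|\{|v_k|>s\}|\le\limsup_k|\{|v_k-P_Rv_k|>s/2\}|\le\frac{4q}{s^2R^4}.
\]
Since $R$ is arbitrary, $|\{|v_k|>s\}|\to0$, and (b) follows by dominated convergence.
\end{proof}

\section{The Nehari level and a quadratic form inequality}

We now estimate $m$ and prove the inequality that replaces critical point theory. Put $H(s)=\frac12\rho(s)s^2-F(s)$. We have $F(s)=\sum_{j\ge2}c_js^{2j}$ with all $c_j>0$, and so $H(s)=\sum_{j\ge2}(j-1)c_js^{2j}$. Thus $H$ is strictly increasing in $|s|$, and $H(s)\ge\frac14\rho(s)s^2$. The Nehari constraint reads $\|u\|^2=\int\rho(u)u^2$, whence
\begin{equation}\label{onN}
I(u)=\int H(u),\qquad 2I(u)<\|u\|^2\le4I(u)\qquad(u\in\N).
\end{equation}

For $v\ne0$, the function $t\mapsto\int\rho(tv)v^2$ increases continuously and strictly from $0$ to $\infty$. So there is exactly one $t>0$ with $tv\in\N$, and $t\le1$ if and only if $\|v\|^2\le\int\rho(v)v^2$.

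As a function of $s^2$, $F$ is convex with derivative $\rho/2$. Hence $F(r)\ge F(s)+\frac12\rho(s)(r^2-s^2)$, that is, $\frac12\rho(s)r^2\le H(s)+F(r)$. Integrating gives
\begin{equation}\label{young}
\frac12\int\rho(u)v^2\le I(u)+\int F(v)\qquad(u\in\N,\ v\in H^2).
\end{equation}
With $v=tu$ this becomes
\begin{equation}\label{ray}
I(tu)\le I(u)\qquad(u\in\N,\ t>0).
\end{equation}

\begin{lemma}\label{range}
We have $0<m<\beta/4$.
\end{lemma}

\begin{proof}
Let $u\in\N$ and $0<t\le1$. Since $F(ts)\le t^4F(s)$, \eqref{ray} and Lemma \ref{vanish}(a) with $q=1$ give $I(u)\ge I(tu/\|u\|)\ge t^2/2-Ct^4$, with $C$ independent of $u$ and $t$. Taking $t$ small shows that $m>0$.

For the upper bound, let $R$ be large and set
\[
\hat z(\xi)=\frac{\mathbf 1_{\{|\xi|\le R\}}}{|\xi|^4+b},\qquad
L=\frac1\beta\log\Big(1+\frac{R^4}b\Big),\qquad v=\Big(\frac{\beta}{2L}\Big)^{1/2}z .
\]
By \eqref{log}, $\|z\|^2\le L=z(0)$, so $\|v\|^2\le\beta/2$. Also
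\[
|\nabla z|\le\int_{|\xi|\le R}|\xi|^{-3}d\mu=\frac{4R}\beta\le R .
\]
On the ball $B_{1/R}$ we therefore have $z\ge L-1$. There $2v^2\ge\beta(L-2)$, and so $e^{2v^2}\ge e^{-2\beta}R^4/b$. Consequently
\[
\int\rho(v)v^2\ge\frac{|B_1|}{R^4}\,\lambda\Big(\frac{e^{-2\beta}R^4}{b}-1\Big)\frac\beta2(L-2)\longrightarrow\infty\quad\text{as }R\to\infty .
\]
For large $R$ it follows that $tv\in\N$ with $t\le1$, and then $m\le I(tv)<\frac12\|tv\|^2\le\beta/4$.
\end{proof}

\begin{lemma}\label{key}
Let $u\in\N$ and $\theta=m/I(u)\in(0,1]$. Then for all $v,\varphi\in H^2$,
\begin{gather}
\theta\int\rho(u)v^2\le\|v\|^2,\label{form}\\
\Big|\langle u,\varphi\rangle-\theta\int\rho(u)u\varphi\Big|\le\sqrt{1-\theta}\;\|u\|\,\|\varphi\|.\label{PS}
\end{gather}
In particular, if $I(u)=m$, then $u$ is a weak solution of \eqref{eq}.
\end{lemma}

\begin{proof}
Inequality \eqref{form} is homogeneous in $v$, so we may assume that $v\in\N$. Then $I(v)\ge m$ and $\|v\|^2\ge2m$. By \eqref{young},
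\[
\int\rho(u)v^2\le2I(u)+\|v\|^2-2I(v)\le\|v\|^2+2m\Big(\frac1\theta-1\Big)\le\frac1\theta\|v\|^2 .
\]
Thus the symmetric bilinear form $B(v,\varphi)=\langle v,\varphi\rangle-\theta\int\rho(u)v\varphi$ is nonnegative. Since $B(u,u)=(1-\theta)\|u\|^2$ and $B(\varphi,\varphi)\le\|\varphi\|^2$, the Cauchy--Schwarz inequality for $B$ gives \eqref{PS}.
\end{proof}

\section{Existence of ground states for constant and trapping potentials}

From here on $V$ is continuous and satisfies \eqref{V}, unless stated otherwise.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{range} and \ref{key}, it remains to show that $m$ is attained. Take $u_k\in\N$ with $I(u_k)\to m$. By \eqref{onN},
\begin{equation}\label{bounded}
0<2m\le\|u_k\|^2=\int\rho(u_k)u_k^2\le C .
\end{equation}

\emph{Step 1: a nonzero weak limit.} By Lemma \ref{range} we can fix $q$ with $2m<q<\beta/2$. Put $v_k=\sqrt q\,u_k/\|u_k\|$. By \eqref{ray},
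\[
\int F(v_k)=\frac q2-I(v_k)\ge\frac q2-I(u_k)\longrightarrow\frac q2-m>0 .
\]
By Lemma \ref{vanish}(b), \eqref{bounded} and Rellich's theorem, there are points $y_k$ such that, along a subsequence,
\[
w_k:=u_k(\cdot+y_k)\to w\ne0\quad\text{weakly in $H^2$ and almost everywhere.}
\]
If a subsequence of $(y_k)$ converges to some $y$, then $u_k\rightharpoonup w(\cdot-y)\ne0$ along it. So we may assume that either $y_k=0$ for all $k$ or $|y_k|\to\infty$. Then $W(\cdot+y_k)\to W_*$ pointwise and boundedly, where $W_*=W$ in the first case and $W_*=\gamma-\lambda$ in the second. In both cases $W_*\ge W$.

\emph{Step 2: the equation for $w$.} Let $\varphi\in C_c^\infty$. Apply \eqref{PS} to $u_k$ and $\varphi(\cdot-y_k)$, whose norms are bounded. Since $\theta_k=m/I(u_k)\to1$, we get
\[
\int\big(\Delta w_k\Delta\varphi+W(\cdot+y_k)w_k\varphi\big)-\theta_k\int\rho(w_k)w_k\varphi\longrightarrow0 .
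\]
By \eqref{bounded}, $\int_{\{|w_k|>M\}}\rho(w_k)|w_k|\le C/M$ for all $M>0$. Hence the functions $\rho(w_k)w_k$ are uniformly integrable on the support of $\varphi$, and Vitali's theorem yields
\begin{equation}\label{limit}
\int\big(\Delta w\Delta\varphi+W_*w\varphi\big)=\int\rho(w)w\varphi .
\end{equation}
As $\rho(w)w\in L^2$, this extends to all $\varphi\in H^2$.

\emph{Step 3: $w$ is a minimizer.} Taking $\varphi=w$ in \eqref{limit} and using $W\le W_*$, we find that $\|w\|^2\le\int\rho(w)w^2$. So $tw\in\N$ for some $t\in(0,1]$. By \eqref{onN} and Fatou's lemma,
\[
m\le\int H(tw)\le\int H(w)\le\liminf_k\int H(w_k)=\lim_kI(u_k)=m .
\]
Equality holds throughout, so $t=1$. Thus $w\in\N$ and $I(w)=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Repeat the argument in $H^1(\R^2)$, with $\nabla u\cdot\nabla v$ in place of $\Delta u\,\Delta v$, with $|\xi|^2$ and $R^2$ in place of $|\xi|^4$ and $R^4$, and with $d\mu=(2\pi)^{-2}d\xi$. Formula \eqref{log} then holds with $\beta=4\pi$. The gradient bound in Lemma \ref{range} becomes $|\nabla z|\le\int_{|\xi|\le R}|\xi|^{-1}d\mu=2R/\beta\le R$, and nothing else changes. We obtain a ground state of $-\Delta u+Vu=\lambda u\exp(2u^2)$. The map $u\mapsto\sqrt2\,u$ takes the solutions of this equation onto those of the equation in the theorem, and it doubles their energies.
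\end{proof}

\section{Symmetry of solutions and the condition $V\le\gamma$}

For Theorem \ref{sym}(i), and only there, we use the following result of Lenzmann and Sok \cite[Theorem 1 and the remarks after it]{LS}. For $u\in H^2(\R^4)$, let $u^\sharp$ be the function whose Fourier transform is the symmetric decreasing rearrangement of $|\hat u|$. Then $u^\sharp$ is real and radial, and
\[
\|u^\sharp\|_2=\|u\|_2,\qquad\|\Delta u^\sharp\|_2\le\|\Delta u\|_2,\qquad\|u^\sharp\|_{2j}\ge\|u\|_{2j}\quad(j=2,3,\dots).
\]

\begin{proof}[Proof of Theorem \ref{sym}]
(i) Let $u\in\N$ be a minimizer, and choose $t>0$ with $tu^\sharp\in\N$. Since the coefficients $c_j$ of $F$ are positive, $I(tu^\sharp)\le I(tu)\le m$. So $tu^\sharp$ is a radial minimizer, and hence a ground state.

(ii) Suppose that $u\ne0$ is a radial solution. Then $u$ is continuous away from the origin, and \eqref{eq} shows that $Vu$ is radial. So $Vu=\overline Vu$, where $\overline V$ is the spherical mean of $V$. On $(0,\infty)$, the profile of $u$ then solves the linear ordinary differential equation $\Delta^2u=(\lambda e^{2u^2}-\overline V)u$, whose coefficients are continuous. It therefore vanishes on no interval. Hence $V=\overline V$ on a dense set, and $V$ is radial.
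\end{proof}

In what follows, a subscript $\gamma$ marks the objects associated with the constant potential $\gamma$.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $\eta(x)=(1+|x|^2)^{-1/2}$ and $0<\varepsilon<1$, and put
\[
\gamma=\lambda+1,\qquad V=\gamma+U,\qquad U=\eta^2-\tfrac32\big(1-|x|/\varepsilon\big)_+ .
\]
Then $-\frac12=U(0)\le U\le1$, and $U\to0$ at infinity. So $V$ satisfies the stated inequalities, and Sections 3 and 4 apply with $a=\frac12$ and $b=2$.

If $v\in\N_\gamma$ and $t_yv(\cdot-y)\in\N$, then $t_y\to1$ as $|y|\to\infty$. Hence $m\le m_\gamma$. Since $F(s)\ge\lambda s^4/2$ and $\|\cdot\|_\gamma$ does not depend on $\lambda$, maximizing $I_\gamma$ along a fixed ray gives $m_\gamma\le C/\lambda$. Fix $\lambda$ so large that $m_\gamma\le\frac14$. The constants below do not depend on $\varepsilon$.

Suppose that $u\in\N$ and $I(u)=m$. Then $\|u\|^2\le1$ by \eqref{onN}, so $\|\rho(u)\|_4\le C$ by \eqref{tails}. By Lemma \ref{key},
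\[
u=G*\big((\rho(u)-U)u\big),\qquad\hat G(\xi)=(|\xi|^4+1)^{-1}.
\]
Both $\hat G$ and $\nabla\hat G$ lie in $L^{4/3}\cap L^2$, so $G/\eta\in L^2\cap L^4$ by the Hausdorff--Young inequality. For $|x|\le1$ we have $1/\eta(y)\le2/\eta(x-y)$, and H\"older's inequality gives
\[
|u(x)|\le2\big(\|G/\eta\|_4\|\rho(u)\|_4+\|G/\eta\|_2\big)\|\eta u\|_2\le C\|\eta u\|_2 .
\]
Therefore $\int Uu^2\ge(1-C\varepsilon^4)\|\eta u\|_2^2>0$ when $\varepsilon$ is small. This means that $\|u\|_\gamma^2<\|u\|^2=\int\rho(u)u^2$, so $tu\in\N_\gamma$ for some $t<1$. But then $m_\gamma\le\int H(tu)<\int H(u)=m$, a contradiction.
\end{proof}

\begin{remark}\rm
The condition $V\le\gamma$ was used in Section 5 only when $|y_k|\to\infty$. In that case \eqref{limit} gives $w\in\N_\gamma$, and Fatou's lemma gives $m_\gamma\le m$. So for continuous $V$ with $\lambda<\inf V$ and $V\to\gamma$ at infinity, our proof yields a ground state whenever $m<m_\gamma$. This is the inequality asserted in \cite[Lemma 6.2]{CLZ1}, and it fails in the example above. When $m$ is not attained, we make no claim about solutions of higher energy.
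\end{remark}

\end{document}
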